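\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\title{Extreme Kaplan--Meier integrals through records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and elementary proof is given of the theorem of Bladt and Rodionov which decomposes an extreme Kaplan--Meier integral into a conditionally i.i.d.\ average and a negligible remainder. The Kaplan--Meier estimator is viewed as the law of the first uncensored record in a random ordering of the sample. Its integrals are then exact sums of U-statistics, and Hoeffding's variance formula bounds the remainder. No truncation, Taylor expansion, empirical process theory or stochastic calculus is needed. Under the original assumptions, the remainder is shown to be negligible in mean square, at a polynomial rate and uniformly over all high thresholds.
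\end{abstract}

\section{Introduction}

The largest insurance claims and the longest lifetimes are often observed only in part, so tail estimation must allow for right censoring. Estimators of the extreme value index for such data were developed in \cite{beirlant,einmahl,worms14}. Bladt and Rodionov \cite{BR} gave a general framework, in which a function is integrated against the product-limit estimator of the $k$ largest observations, rescaled by a random threshold. Their theory rests on one result, Theorem~3.1 of \cite{BR}: given the threshold, this \emph{extreme Kaplan--Meier integral} is an i.i.d.\ average up to an error of smaller order than $k^{-1/2}$. The purpose of this paper is to give a simple proof of that result.

The proof in \cite{BR} adapts the method of Stute \cite{stute}. The integrand is truncated and the weights are expanded to second order. A double and a triple sum are replaced by their projections, and three further error terms are bounded by results on empirical distribution functions. The truncation is then removed using a maximal inequality for the Nelson--Aalen estimator and the closing argument of \cite{stute}. The dependence on the threshold has to be followed through every step. For fixed event and censoring distributions there is also the proof of Akritas \cite{akritas}, based on the counting process martingales of Gill \cite{gill} and on inequalities of Efron and Johnstone. In the extreme setting, however, the distributions move with the threshold.

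We do not approximate the weights at all. Read the observations one at a time, and stop at the first one which is uncensored and larger than all its predecessors. Its value has exactly the event distribution, and averaging over the orderings of a finite sample gives exactly the Kaplan--Meier estimator. Splitting according to the time of stopping turns a Kaplan--Meier integral into a sum of U-statistics, whose linear parts add up to Stute's three terms. Only the size of the kernels has to be estimated.

Our main result is Theorem~\ref{T:main}, which contains the theorem of \cite{BR} under the same assumptions. The argument also gives the following.
\begin{enumerate}
\item The remainder of an ordinary Kaplan--Meier integral obeys an explicit mean square bound at every sample size, Theorem~\ref{T:finite}. Uniformity in the threshold then takes a single use of Potter's bound.
\item The rate of convergence is polynomial, and its exponent cannot in general be improved; see Remark~\ref{R:sharp}.
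\item Continuity and monotonicity of the integrand may be replaced by a growth bound; see Remark~\ref{R:growth}.
\end{enumerate}

Several ingredients have a history. The independence of record indicators is classical, see R\'enyi \cite{renyi}, and Proposition~\ref{P:records}(ii) is a marked version of the Poisson description of record values in Shorrock \cite{shorrock}. The record form of the weights can be read as a randomized version of Efron's redistribution to the right \cite{efron}. The closest earlier works are those of Mauro and of Stute and Wang. Mauro \cite{mauro} showed by a combinatorial argument that Kaplan--Meier integrals of non-negative functions are biased downwards, a fact which Proposition~\ref{P:records} also exhibits. Stute and Wang found a reverse supermartingale structure in these integrals \cite{SW93} and computed their jackknife correction \cite{SW94}. Up to a factor, that correction is the kernel $h_m$ below, and it was our starting point. We therefore claim no priority for the exact identities. What appears to be new is their use to prove the decomposition, through Lemmas~\ref{L:kernel} and~\ref{L:linear}.

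Within censored extremes, Stute's method was also used in \cite{worms18}. Bladt and {\O}hlenschl{\ae}ger \cite{BO} simplified the treatment of the censored Hill estimator by means of empirical processes, under additional rate conditions on $k$. Recent work treats heteroscedastic \cite{BH} and multivariate \cite{bladt} data. We know of no other proof of the general decomposition in this literature.

\medskip
\textit{Organisation of the paper}. Section~\ref{sec:prelims} fixes notation and states the two textbook results on which we rely. Section~\ref{sec:main} presents the results, and Section~\ref{sec:proofs} proves them.

\section{Preliminaries and setting}\label{sec:prelims}

We write $\bar F=1-F$ for any cdf $F$, and $\|\cdot\|$ for the $L^2(\pr)$ norm. Empty products equal one.

\subsection{Random censoring}

Let $X$ and $Y$ be independent with cdfs $F$ and $G$. A censored observation is the pair formed by $Z=\min(X,Y)$ and $\delta=I(X\le Y)$. The cdf $H$ of $Z$ satisfies $\bar H=\bar F\bar G$, and we put $H^j(x)=\pr(Z\le x,\delta=j)$ for $j=0,1$.

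Call $(F,G)$ a \emph{standard pair} if both cdfs are continuous, vanish at $1$, and are everywhere less than $1$. Then $\dd H^1=\bar G\dd F$ and $\dd H^0=\bar F\dd G$. For an $F$-integrable function $\varphi$, the three functions used in \cite{stute,BR} are
\begin{equation}\label{gammas}
\gamma_0(x)=\exp\int_1^x\frac{\dd H^0}{\bar H}=\frac1{\bar G(x)},\quad
\gamma_1(x)=\frac1{\bar H(x)}\int_x^\infty\varphi\gamma_0\dd H^1,\quad
\gamma_2(x)=\int_1^x\frac{\gamma_1}{\bar H}\dd H^0,
\end{equation}
and they enter through
\[
W(v,b)=\varphi(v)\gamma_0(v)\,b+\gamma_1(v)(1-b)-\gamma_2(v),\qquad v>1,\ b\in\{0,1\}.
\]
Let $\mu(u)=\E[\varphi(X)\mid X>u]$. Since $\gamma_0\dd H^1=\dd F$, we have $\gamma_1=\mu\gamma_0$, and so
\begin{equation}\label{W}
W(v,b)=\gamma_0(v)\{b\,\varphi(v)+(1-b)\mu(v)\}-\int_{(1,v)}\mu\dd\gamma_0 .
\end{equation}

Given censored observations $(V_1,\delta_1),\dots,(V_k,\delta_k)$, let $V_{(1)}>\dots>V_{(k)}$ be their values in \emph{decreasing} order, with indicators $\delta_{(1)},\dots,\delta_{(k)}$. The Kaplan--Meier integral of $\varphi$ is
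\begin{equation}\label{KM}
S_k(\varphi)=\sum_{j=1}^k\varphi(V_{(j)})\,\frac{\delta_{(j)}}{j}\prod_{i=j+1}^k\Big(1-\frac{\delta_{(i)}}{i}\Big).
\end{equation}

\subsection{Extreme value theory}

For $t>0$, let $F^t$ be the cdf of $X/t$ given $X>t$, so that $\bar F^t(x)=\bar F(tx)/\bar F(t)$ for $x\ge1$. As in \cite{BR}, the cdf $F$ is called regularly varying if $F^t(x)\to F^\circ(x)=1-x^{-1/\gamma_F}$ as $t\to\infty$, for some $\gamma_F>0$. The same notation applies to $G$, and $1/\gamma_H=1/\gamma_F+1/\gamma_G$. If $F$ and $G$ are regularly varying and eventually continuous, then $(F^t,G^t)$ is a standard pair for all large $t$. Objects built from $(F^t,G^t)$ or $(F^\circ,G^\circ)$ carry the superscript $t$ or $\circ$.

We use Potter's bound \cite[Proposition B.1.9]{dehaan} in the following form. If a positive function $R$ is regularly varying with index less than $a$, then there is $t_0$ such that
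\begin{equation}\label{potter}
R(tx)/R(t)\le 2x^{a},\qquad t\ge t_0,\ x\ge1 .
\end{equation}

\subsection{U-statistics}

Let $O_1,O_2,\dots$ be i.i.d. For a function of $O_1,\dots,O_k$, let $\Pi_k$ denote its average over the $k!$ orderings of these variables. Let $h=h(O_1,\dots,O_m)$ be symmetric and square integrable. For $k\ge m$, the U-statistic with kernel $h$ is $\Pi_kh$, and its linear part is $k^{-1}\sum_{i\le k}w(O_i)$, where
\begin{equation}\label{w}
w(o)=\E h+m\{\E h(o,O_2,\dots,O_m)-\E h\}.
\end{equation}
Hoeffding's variance formula (\cite{hoeffding}; see \cite[Section 1.6]{lee}) provides numbers $\sigma_1^2,\dots,\sigma_m^2\ge0$, with $\var w(O_1)=m^2\sigma_1^2$, such that for all $k\ge m$
\begin{equation}\label{hoeffding}
\var h=\sum_{c=1}^m\binom mc\sigma_c^2,\qquad
\Big\|\Pi_kh-\frac1k\sum_{i=1}^kw(O_i)\Big\|^2=\sum_{c=2}^m\binom mc^{2}\binom kc^{-1}\sigma_c^2 .
\end{equation}

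\section{Extreme Kaplan--Meier integrals and records}\label{sec:main}

This section states the decomposition, and then the two finite-sample results from which it follows. Let $(Z_i,\delta_i)$, $i\le n$, be independent censored observations, with order statistics $Z_{1,n}\le\dots\le Z_{n,n}$ and corresponding indicators $\delta_{[i:n]}$.

\begin{definition}[\cite{BR}]
For $1\le k<n$, the \emph{extreme Kaplan--Meier integral} $S_{k,n}(\varphi)$ is the sum \eqref{KM} computed from the pairs
\[
O_j^\ast=\big(Z_{n-j+1,n}/Z_{n-k,n},\ \delta_{[n-j+1:n]}\big),\qquad j=1,\dots,k.
\]
\end{definition}

The moment assumption is Condition~1 of \cite{BR}.

\begin{condition}\label{C}
There is $\varepsilon>0$ such that $\int_1^\infty\varphi^2(x)\,x^{1/\gamma_G-1/\gamma_F-1+\varepsilon}\dd x<\infty$.
\end{condition}

\begin{theorem}[Decomposition]\label{T:main}
Suppose that the cdfs $F$ and $G$ are regularly varying and eventually continuous, and that $\varphi:[1,\infty)\to\mathbb R$ is continuous, eventually monotone and satisfies Condition~\ref{C}. With $t=Z_{n-k,n}$, put
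\[
r_{k,n}=S_{k,n}(\varphi)-\frac1k\sum_{j=1}^kW^t(O_j^\ast).
\]
For each $0<\eta<\min(1,\varepsilon\gamma_H)$ there are constants $C$ and $t_0$ such that
\begin{equation}\label{mainbound}
\E\big[k\,r_{k,n}^2\mid Z_{n-k,n}=t\big]\le Ck^{-\eta},\qquad 1\le k<n,\ t\ge t_0 .
\end{equation}
In particular, if $k=k_n\to\infty$, then for every $\epsilon>0$
\begin{equation}\label{mainlimit}
\lim_{n\to\infty}\ \sup_{t\ge t_0}\ \pr\big(|k^{1/2}r_{k,n}|>\epsilon\mid Z_{n-k,n}=t\big)=0 .
\end{equation}
\end{theorem}

Theorem~3.1 of \cite{BR} is \eqref{mainlimit} for sequences with $k/n\to0$, and with $\limsup_{t\to\infty}$ in place of the supremum.

For the next two results, fix a standard pair $(F,G)$ and an infinite sequence $O_i=(V_i,\delta_i)$ of independent censored observations from it.

\begin{definition}
For a starting level $u\ge1$, put $M_0=u$ and $M_i=\max(M_{i-1},V_i)$. The $i$th observation is a \emph{record} if $V_i>M_{i-1}$. The time of the \emph{first uncensored record} is
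\[
N=\inf\{i\ge1:\ V_i>M_{i-1},\ \delta_i=1\}.
\]
The starting level is $1$ unless we indicate otherwise by writing $\pr_u$.
\end{definition}

\begin{proposition}[Record representation]\label{P:records}\leavevmode
\begin{enumerate}
\item[(i)] For every $k\ge1$, almost surely,
\[
S_k(\varphi)=\Pi_k\big[\varphi(V_N)I(N\le k)\big],\qquad
D_k:=\prod_{j=1}^k\Big(1-\frac{\delta_{(j)}}j\Big)=\Pi_kI(N>k).
\]
\item[(ii)] For $x\ge u\ge1$,
\begin{equation}\label{green}
\sum_{i\ge0}\pr_u(N>i,\ M_i\le x)=\gamma_0(x)/\bar F(u).
\end{equation}
Under $\pr_u$, the time $N$ is almost surely finite and $V_N$ has the law of $X$ given $X>u$.
\end{enumerate}
\end{proposition}

Thus $\varphi(V_N)$ is unbiased for $\int\varphi\dd F$, and $S_k(\varphi)$ symmetrizes the part of it which is seen in $k$ observations. The expected number of observations read while the current maximum is at most $x$ equals $\gamma_0(x)$.

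\begin{theorem}[Finite-sample bound]\label{T:finite}
Let $(F,G)$ be a standard pair, let $0<\eta<1$, and let $\varphi$ be measurable with
\[
J=\int_1^\infty(\varphi\gamma_0)^2\,\bar H^{-\eta}\dd H^1<\infty .
\]
Then for every $k\ge1$
\[
\Big\|S_k(\varphi)-\frac1k\sum_{i=1}^kW(O_i)\Big\|^2\le\frac{2J}{\eta(1-\eta)}\,k^{-1-\eta}.
\]
\end{theorem}

Because \eqref{mainlimit} is uniform in $t$, it passes directly to the random threshold. We recover Theorems~3.2 and~3.4 of \cite{BR}.

\begin{corollary}\label{C:clt}
In the setting of Theorem~\ref{T:main}, let $k\to\infty$ and $k/n\to0$. Then $S_{k,n}(\varphi)\to\int\varphi\dd F^\circ$ in probability, and
\[
\sqrt k\Big(S_{k,n}(\varphi)-\int\varphi\dd F^{Z_{n-k,n}}\Big)\xrightarrow{d}\mathcal N\big(0,\var W^\circ(O_1^\circ)\big).
\]
\end{corollary}

\begin{remark}\label{R:growth}
The proof of Theorem~\ref{T:main} uses the assumptions on $\varphi$ only to obtain the bound $\varphi^2(x)\le Cx^{1/\gamma_F-1/\gamma_G-\varepsilon}$. The theorem therefore holds for every measurable function with this bound. This includes indicators of bounded intervals, however heavy the censoring.
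\end{remark}

\begin{remark}\label{R:sharp}
Take $F=F^\circ$, $G=G^\circ$ with $p=\gamma_H/\gamma_F\in(1/2,1)$, and $\varphi\equiv1$. Theorem~\ref{T:main} gives \eqref{mainbound} for every $\eta<2p-1$. Here $W^t\equiv1$ by \eqref{W}, so the remainder is $-D_k$. The ordered indicators are independent Bernoulli$(p)$ variables, and hence
\[
k\,\E r_{k,n}^2=k\prod_{j=1}^k\Big(1-\frac{2p}j+\frac p{j^2}\Big)\asymp k^{-(2p-1)}.
\]
So \eqref{mainbound} fails for every $\eta>2p-1$.
\end{remark}

\section{Proofs of Section~\ref{sec:main}}\label{sec:proofs}

\subsection*{Notation}
Until the proof of Theorem~\ref{T:main}, the standard pair $(F,G)$ is fixed. Ties among the $V_i$ have probability zero. For $m\ge1$ put
\[
\xi_m=\varphi(V_m)I(N=m),\qquad h_m=\Pi_m\xi_m,\qquad e_m=\E\xi_m=\E h_m,
\]
and let $w_m$ be the function \eqref{w} associated with the kernel $h_m$.

\begin{proof}[Proof of Proposition~\ref{P:records}]
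(i) Build a uniformly random ordering of the sample by inserting $V_{(1)},V_{(2)},\dots,V_{(k)}$ in turn, with $V_{(j)}$ placed at random in one of the $j$ available slots. Then $V_{(j)}$ is a record of the final ordering exactly when it took the first slot. These events are independent and have probabilities $1/j$. Since records increase, $V_{(j)}$ is the first uncensored record exactly when it is an uncensored record and none of $V_{(j+1)},\dots,V_{(k)}$ is. The probability of this is the weight in \eqref{KM}. Likewise, the probability that there is no uncensored record is $D_k$.

(ii) Split the events in \eqref{green} according to the records $u<v_1<\dots<v_l\le x$ seen so far, all of which are censored. At each level $v\in\{u,v_1,\dots,v_l\}$ there is a run of observations not exceeding $v$, and summing over its length gives the factor $\sum_{s\ge0}H(v)^s=1/\bar H(v)$. The left side of \eqref{green} is therefore
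\[
\frac1{\bar H(u)}\sum_{l\ge0}\ \int_{u<v_1<\dots<v_l\le x}\ \prod_{j=1}^l\frac{H^0(\dd v_j)}{\bar H(v_j)}
=\frac1{\bar H(u)}\exp\int_u^x\frac{\dd H^0}{\bar H}=\frac{\gamma_0(x)}{\bar F(u)} .
\]
Next, $N=i+1$ means that $N>i$, $M_i<V_{i+1}$ and $\delta_{i+1}=1$. Summing over $i$ gives
\[
\pr_u(N<\infty,\ V_N\in\dd x)=\frac{\gamma_0(x)H^1(\dd x)}{\bar F(u)}=\frac{F(\dd x)}{\bar F(u)},\qquad x>u,
\]
and this measure has mass one.
\end{proof}

Theorem~\ref{T:finite} needs two lemmas, both under its assumptions. The first bounds the kernels, and the second adds up their linear parts. Note that $\int\varphi^2\dd F\le J$, so $\varphi$ is $F$-integrable.

\begin{lemma}\label{L:kernel}
We have $\sum_{m\ge1}m^{2+\eta}\|h_m\|^2\le2J$.
\end{lemma}

\begin{proof}
An ordering contributes to $h_m$ only if it puts the largest observation last. By Proposition~\ref{P:records}(i), $h_m=m^{-1}\varphi(V_m)\delta_mD_{m-1}$ on $\{V_m>M_{m-1}\}$. By symmetry,
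\begin{equation}\label{hnorm}
\|h_m\|^2=m\,\E[h_m^2;\,V_m>M_{m-1}]=\frac1m\int\varphi^2(x)\,\E[D_{m-1}^2;\,M_{m-1}\le x]\,H^1(\dd x).
\end{equation}

For $s\ge2$, let $f_s=\bar F^2\bar H^{-s}$, and let $\nu_s=sH-2H^1$, which is a non-negative measure. The chain rule and $\dd F/\bar F=\dd H^1/\bar H$ give
\[
f_s(x)=1+\int_1^xf_{s+1}\dd\nu_s .
\]
Substitute this equation into itself repeatedly, starting from $s=2+\eta$, and drop the non-negative remainder. This gives
\begin{align*}
f_{2+\eta}(x)&\ge\sum_{m\ge0}\ \int_{x\ge v_1>\dots>v_m}\ \prod_{j=1}^m\nu_{j+1+\eta}(\dd v_j)\\
&=\sum_{m\ge0}\E\Big[\prod_{j=1}^m\frac{j+1+\eta-2\delta_{(j)}}{j};\ M_m\le x\Big],
\end{align*}
where the $\delta_{(j)}$ refer to $O_1,\dots,O_m$, and the denominators account for the $m!$ orderings. For $b\in\{0,1\}$, Bernoulli's inequality and $j^2-1\le j^2$ yield
\[
\frac{j+1+\eta-2b}{j}\ge\frac{j+1}j\Big(1+\frac\eta{j+1}\Big)\Big(1-\frac{2b}{j+1}\Big)
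\ge\frac{j+1}j\Big(\frac{j+2}{j+1}\Big)^{\eta}\Big(1-\frac bj\Big)^2 .
\]
The first two factors telescope, so the product inside the expectation is at least $\frac12(m+1)^{1+\eta}D_m^2$. Hence
\[
\sum_{m\ge1}m^{1+\eta}\,\E[D_{m-1}^2;\,M_{m-1}\le x]\le2f_{2+\eta}(x)=2\gamma_0^2(x)\bar H(x)^{-\eta}.
\]
Integrate against $\varphi^2\dd H^1$ and use \eqref{hnorm}.
\end{proof}

\begin{lemma}\label{L:linear}
For every $o=(v,b)$ with $v>1$ and $b\in\{0,1\}$, we have $\sum_{m\ge1}w_m(o)=W(o)$.
\end{lemma}

\begin{proof}
Put $T=\varphi(V_N)$ and $T_K=T\,I(N\le K)=\sum_{m\le K}\xi_m$. A superscript $(i)$ means that a quantity is computed from the sequence $O_1,\dots,O_{i-1},o,O_i,O_{i+1},\dots$, in which $o$ has been inserted at position $i$. Since $h_m$ is the symmetrization of $\xi_m$, formula \eqref{w} reads
\[
w_m(o)=e_m+\sum_{i\le m}\E[\xi_m^{(i)}-\xi_m].
\]
For $i>m$ we have $\xi_m^{(i)}=\xi_m$. Summing over $m\le K$ and using $T_K=T_{K-1}+\xi_K$, we get
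\begin{equation}\label{partial}
\sum_{m\le K}w_m(o)=\E T_K-Ke_K+\sum_{i\le K}\E\big[T_K^{(i)}-T_{K-1}\big].
\end{equation}
As $K\to\infty$, we have $\E T_K\to\mu(1)$ by Proposition~\ref{P:records}(ii), and $K|e_K|\le K\|h_K\|\to0$ by Lemma~\ref{L:kernel}.

Let $A_i=\{N\ge i,\ M_{i-1}<v\}$. Outside $A_i$, either the insertion comes after time $N$, or $o$ is not a record and only delays $N$ by one step. In both cases $T_K^{(i)}=T_{K-1}$ for $i\le K$. By \eqref{green}, the measure $\sum_{i\ge1}\pr(N\ge i,\,M_{i-1}\in\cdot\,)$ has a unit atom at $1$ and equals $\dd\gamma_0$ on $(1,\infty)$. In particular, $\sum_i\pr(A_i)=\gamma_0(v)<\infty$.

On $A_i$, condition on $O_1,\dots,O_{i-1}$. The original sequence continues from level $M_{i-1}$. The new one stops at $v$ if $b=1$, and continues from level $v$ if $b=0$. By Proposition~\ref{P:records}(ii), the conditional mean of $T^{(i)}-T$ is
\[
b\,\varphi(v)+(1-b)\mu(v)-\mu(M_{i-1}),
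\]
and that of $|T^{(i)}|+|T|$ is at most $|\varphi(v)|+2\int|\varphi|\dd F/\bar F(v)$. Dominated convergence therefore applies to the last sum in \eqref{partial}, which tends to
\[
\sum_{i\ge1}\E[T^{(i)}-T;\,A_i]=\gamma_0(v)\{b\,\varphi(v)+(1-b)\mu(v)\}-\mu(1)-\int_{(1,v)}\mu\dd\gamma_0 .
\]
By \eqref{W}, this is $W(o)-\mu(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Proposition~\ref{P:records}(i) gives $S_k(\varphi)=\sum_{m\le k}\Pi_kh_m$. By Lemma~\ref{L:linear}, almost surely,
\[
S_k(\varphi)-\frac1k\sum_{i=1}^kW(O_i)=\sum_{m\ge1}\rho_m,\qquad
\rho_m=\begin{cases}\Pi_kh_m-k^{-1}\sum_{i\le k}w_m(O_i),&m\le k,\\[2pt]
-k^{-1}\sum_{i\le k}w_m(O_i),&m>k.\end{cases}
\]
Apply \eqref{hoeffding} to $h_m$. If $m\le k$, then $\binom mc/\binom kc\le(m/k)^2$ for $c\ge2$, and so $\|\rho_m\|^2\le(m/k)^2\|h_m\|^2$. If $m>k$, then
\[
\|\rho_m\|^2=e_m^2+\frac1k\var w_m(O_1)\le e_m^2+\frac mk\var h_m\le\frac mk\|h_m\|^2 .
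\]
The inequalities of Minkowski and Cauchy--Schwarz, together with Lemma~\ref{L:kernel}, now give
\[
\Big\|\sum_{m\ge1}\rho_m\Big\|^2\le2J\Big(\frac1{k^2}\sum_{m\le k}m^{-\eta}+\frac1k\sum_{m>k}m^{-1-\eta}\Big)
\le2J\Big(\frac1{1-\eta}+\frac1\eta\Big)k^{-1-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $t_0>0$ so that $F$ and $G$ have no atoms in $[t_0,\infty)$. Given $Z>t$, the variables $X/t$ and $Y/t$ are independent with cdfs $F^t$ and $G^t$. Let $g(t;\cdot)\ge0$ be a symmetric function of $k$ pairs which vanishes for $t<t_0$. Choosing which observation is the threshold and which $k$ exceed it, we find
\[
\E g(Z_{n-k,n};O_1^\ast,\dots,O_k^\ast)=n\binom{n-1}k\int\E g(t;O_1^t,\dots,O_k^t)\,H(t)^{n-k-1}\bar H(t)^k\,H(\dd t).
\]
So, given $Z_{n-k,n}=t\ge t_0$, the pairs $O_j^\ast$ are an ordered i.i.d.\ sample from the standard pair $(F^t,G^t)$. This is the version of the conditional law used here and in \cite{BR}. By Theorem~\ref{T:finite}, it remains to bound the corresponding integral $J^t$ uniformly in $t$.

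Put $a=1/\gamma_G-1/\gamma_F+\varepsilon$. An eventually monotone function has eventually constant sign, so $\varphi^2$ is eventually monotone too. For large $x$ we thus have $\varphi^2\ge\varphi^2(x)$ on $[x/2,x]$ or on $[x,2x]$. Restricting the integral in Condition~\ref{C} to that interval shows that $\varphi^2(x)x^a$ is bounded for large $x$. By continuity, $\varphi^2(x)\le C_0x^{-a}$ for all $x\ge1$.

Choose $\beta$ with $\eta<\beta<\min(1,\varepsilon\gamma_H)$. The function $R=\bar H^{1-\beta}/\bar G^2$ is regularly varying with index $1/\gamma_G-1/\gamma_F+\beta/\gamma_H<a$. After increasing $t_0$, Potter's bound \eqref{potter} gives $\varphi^2(x)R(tx)/R(t)\le2C_0$, that is,
\begin{equation}\label{envelope}
(\varphi\gamma_0^t)^2\le2C_0\,(\bar H^t)^{\beta-1}\quad\text{on }[1,\infty),\qquad t\ge t_0 .
\end{equation}
Hence
\[
J^t\le2C_0\int_1^\infty(\bar H^t)^{\beta-\eta-1}\dd H^t=\frac{2C_0}{\beta-\eta}.
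\]
This proves \eqref{mainbound}, and \eqref{mainlimit} follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:clt}]
Put $\theta=(1-\beta)/2\in(0,1/2)$. Inserting \eqref{envelope} into \eqref{gammas}, and using $\dd H^{j,t}\le\dd H^t$, we get for $t\ge t_0$
\[
\int_x^\infty|\varphi|\dd F^t\le C\bar H^t(x)^{1-\theta},\qquad |W^t(x,b)|\le C\bar H^t(x)^{-\theta}.
\]
As $\bar H^t(V_1^t)$ is uniform on $(0,1)$, the variables $W^t(O_1^t)^2$ are uniformly integrable. By Fubini's theorem the terms in $\gamma_1^t$ and $\gamma_2^t$ have equal means, so $\E W^t(O_1^t)=\int\varphi\dd F^t$.

Now $F^t\to F^\circ$ and $G^t\to G^\circ$ uniformly, and $\varphi$ is continuous. With the first bound above, this gives $\int\varphi\dd F^t\to\int\varphi\dd F^\circ$, and $\gamma_j^t\to\gamma_j^\circ$ locally uniformly for $j=0,1,2$. Since $O_1^t\to O_1^\circ$ in law, $W^t(O_1^t)\to W^\circ(O_1^\circ)$ in law, and the variances converge. Lindeberg's theorem and \eqref{mainlimit} give both assertions conditionally on $Z_{n-k,n}=t_n$, for every sequence $t_n\to\infty$. They hold unconditionally because $Z_{n-k,n}\to\infty$ in probability.
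\end{proof}

\end{document}
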